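\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title[All universality classes for critical GW trees]{A complete list of universality classes for the coalescent structure of critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a critical continuous-time Galton-Watson tree run until a large time $T$, and draw $k$ particles uniformly from the survivors. Harris, Johnston and Pardo proved that the genealogy of the sample has a universal scaling limit when the offspring generating function is regularly varying with index $\alpha\in(1,2]$. Assuming nothing beyond criticality, we find every limit that can be reached by an affine change of time, together with its exact domain of attraction. There are two families. The first is that of Harris, Johnston and Pardo, whose hypothesis turns out to be necessary. The second lies on the boundary $\alpha=1$ and lives on time scales much shorter than $T$. It consists of Bolthausen-Sznitman coalescents run with the random clock $x\mapsto\rho\log(1+x/\ee)$, where $\rho\in(0,1]$ and $\ee$ is exponential. A single pair decides the matter: if its coalescence time has a non-constant limit under some affine normalisation, then the tree belongs to one of these classes and samples of every size converge. We also prove that every offspring law with $\alpha=1$ gives the Bolthausen-Sznitman coalescent after an explicit time change.
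\end{abstract}
\maketitle

\section{Introduction}

\subsection{Critical Galton-Watson trees and the genealogy of a sample}

Fix $r>0$ and a non-negative integer-valued random variable $L$ with
\[
\E[L]=1,\qquad \P(L=0)>0 .
\]
These are our only standing assumptions. A population starts from one particle. Independently, each particle dies at rate $r$ and leaves a number of children distributed as $L$. We write $Z_t$ for the population size at time $t$, and set $f(s):=\E[s^L]$ and $q(t):=\P(Z_t>0)$.

Given $\{Z_T\ge k\}$, where $k\geq 2$, draw $k$ distinct particles uniformly at time $T$, label them $1,\dots,k$, and follow their ancestral lines backwards. Grouping labels with a common ancestor yields a \emph{merger sequence} $\cT=(\pi_0,\dots,\pi_n)$ of partitions of $\{1,\dots,k\}$. Here $\pi_0$ consists of singletons, $\pi_n$ has one block, and $\pi_i$ is formed by uniting $g_i\ge2$ blocks of $\pi_{i-1}$. In particular $\sum_{i=1}^n(g_i-1)=k-1$. Let $0<\sigma_1<\dots<\sigma_n<T$ be the times of the mergers, measured backwards from $T$. We call $(\cT,\sigma_1,\dots,\sigma_n)$ the \emph{history} of the sample. When $k=2$ there is a single merger, whose time we denote by $B_T$.

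Histories take values in a finite disjoint union of subsets of Euclidean spaces, and $\Rightarrow$ denotes convergence in distribution there. For the limits below, this implies Skorokhod convergence of the associated partition-valued processes.

For $\alpha\in[1,2]$, consider the hypothesis
\begin{equation}\tag{$\mathbf{H}_\alpha$}\label{H}
f(s)=s+(1-s)^\alpha\,\ell\Big(\frac1{1-s}\Big),\qquad \ell \text{ slowly varying at infinity}.
\end{equation}
Harris, Johnston and Pardo \cite{HJP} proved that if \eqref{H} holds with $\alpha\in(1,2]$, then the history with times divided by $T$ converges to a limit $\nu^{(k,\alpha)}$ depending only on $k$ and $\alpha$. Put $(x)_j:=x(x+1)\cdots(x+j-1)$. In backward time, $\nu^{(k,\alpha)}$ gives a merger sequence with sizes $g_1,\dots,g_n$ the density
\begin{equation}\label{nu}
\frac{1}{(\alpha-1)(k-1)!}\int_0^\infty \frac{a^{k-1}}{(1+a)^{\alpha/(\alpha-1)}}\prod_{i=1}^n\frac{\alpha\,(2-\alpha)_{g_i-2}}{(a+b_i)^{g_i}}\,\ud a,\qquad 0<b_1<\dots<b_n<1 .
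\end{equation}
(Their formula is recovered with $w=1/(1+a)$.) This leaves open whether \eqref{H} is needed, what happens at $\alpha=1$, and whether other time scales hide further universality classes. We answer these three questions.

\subsection{Main results}

Define
\[
\psi(u):=r\big(f(1-u)-1+u\big),\qquad V(x):=\int_x^1\frac{\ud u}{\psi(u)},\qquad u,x\in(0,1].
\]
Then $q$ is the inverse function of $V$. The relevant time scale is the reciprocal hazard rate of the extinction time,
\[
m(t):=-\frac{q(t)}{q'(t)}=\frac{q(t)}{\psi(q(t))}.
\]
We shall see that $m$ increases to infinity, and that \eqref{H} is equivalent to $m'(t)\to\alpha-1$.

In the Bolthausen-Sznitman coalescent \cite{BS}, any given $g$ out of $j$ blocks merge at rate $(g-2)!\,(j-g)!/(j-1)!$, and the total merger rate is $j-1$. Started from $k$ singletons, its history $(\cT^{\rm BS},s_1,\dots,s_n)$ therefore has density
\begin{equation}\label{BS}
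\frac1{(k-1)!}\prod_{i=1}^n (g_i-2)!\,e^{-(g_i-1)s_i},\qquad 0<s_1<\dots<s_n .
\end{equation}
Throughout, $\ee$ is a standard exponential variable independent of this history.

\begin{theorem}\label{thm:A}
For any critical offspring law with $\P(L=0)>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $c_T>0$ and $d_T\in\mathbb R$ such that $(B_T-d_T)/c_T$ converges in distribution to a non-constant real random variable as $T\to\infty$.
\item[(ii)] One of the following holds:
\begin{enumerate}
\item[(a)] \eqref{H}, for some $\alpha\in(1,2]$;
\item[(b)] $(\mathbf H_1)$, with $m$ regularly varying of some index $\rho\in(0,1]$.
\end{enumerate}
\end{enumerate}
When they hold, $c_T/m(T)$ has a finite positive limit, and the history converges for every $k\ge2$. In case {\rm(a)}, $m(T)\sim(\alpha-1)T$ and $(\cT,\sigma_1/T,\dots,\sigma_n/T)$ converges in total variation to $\nu^{(k,\alpha)}$. In case {\rm(b)}, $m(T)=o(T)$ and
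\begin{equation}\label{limb}
\Big(\cT,\frac{\sigma_1}{m(T)},\dots,\frac{\sigma_n}{m(T)}\Big)\Rightarrow\Big(\cT^{\rm BS},\,\ee\,(e^{s_1/\rho}-1),\dots,\ee\,(e^{s_n/\rho}-1)\Big).
\end{equation}
\end{theorem}

The limit in \eqref{limb} is the Bolthausen-Sznitman coalescent run with the clock $x\mapsto\rho\log(1+x/\ee)$. For a pair it reads
\[
\P\big(B_T>x\,m(T)\big)\to\E\Big[\Big(\frac{\ee}{\ee+x}\Big)^{\rho}\Big].
\]
Any sample of size $k\geq 2$ contains a uniform pair, and $\P(Z_T\ge k\mid Z_T\ge2)\to1$ by Lemma \ref{lem:mix} below. So Theorem \ref{thm:A} lists all non-degenerate affine scaling limits of the genealogy. In particular, the hypothesis of \cite{HJP} cannot be weakened.

\begin{corollary}\label{cor:A}
$B_T/T$ converges in distribution to a non-constant limit if and only if \eqref{H} holds for some $\alpha\in(1,2]$.
\end{corollary}

Let us express case (b) through the offspring law. Under $(\mathbf H_1)$, the function $z(t):=-\log q(t)$ satisfies $z'=1/m=r\ell(e^{z})$. By Karamata's theorem and inversion \cite[\S1.5]{BGT}, $m$ is regularly varying with index $\rho\in(0,1)$ exactly when $z\mapsto\ell(e^z)$ is regularly varying with index $-\rho/(1-\rho)$. This is Zubkov's condition \cite{Zubkov}. For example, by \cite[Lemma 2]{LS}, a critical law with
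\[
\P(L>x)\sim C x^{-1}(\log x)^{-1-\zeta},\qquad \zeta>0,
\]
falls in case (b) with $\rho=\zeta/(1+\zeta)$, and $m(T)$ is of order $T^\rho$. The index $\rho=1$ arises for $\ell(x)\sim C\exp(-\sqrt{\log x})$, where $m(T)\sim T/(2\log T)$.

\subsection{The boundary $\alpha=1$}

The extra condition in case (b) is only needed to make an affine normalisation possible. The Bolthausen-Sznitman structure is present whenever $\alpha=1$, and its clock is determined by the final population size.

\begin{theorem}\label{thm:B}
Assume $(\mathbf H_1)$ and fix $k\ge2$. Put
\[
\widehat A:=V(1/Z_T),\qquad S(b):=\log\frac{m(\widehat A+b)}{m(\widehat A)} .
\]
Conditionally on $\{Z_T\ge k\}$, as $T\to\infty$,
\[
\Big(\frac{\widehat A}{m(T)},\,\cT,\,S(\sigma_1),\dots,S(\sigma_n)\Big)\Rightarrow\big(\ee,\,\cT^{\rm BS},\,s_1,\dots,s_n\big).
\]
\end{theorem}

For the heaviest tails, such as $\ell(x)\sim C/\log\log x$, the clock can be taken deterministic.

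\begin{corollary}\label{cor:B}
If $(\mathbf H_1)$ holds and $m$ is slowly varying, then Theorem \ref{thm:B} remains true with $S(b)$ replaced by $\log\big(m(m(T)+b)/m(m(T))\big)$.
\end{corollary}

Thus non-affine time changes can produce limits where Theorem \ref{thm:A} gives none. We do not classify all such limits.

\subsection{Outline of proofs}

After a change of variable, the history is a mixture of product measures, and the mixing variable is essentially the residual lifetime of the tree at time $T$. The limit theorems follow from this representation.

Most of the work is in the implication (i)$\Rightarrow$(ii). The law of $B_T$ is a nonlinear transform of $m$, which involves $m$ both near $T$ and near $m(T)$. We first show that $m$ has no long flat stretches, and this removes the centring. If $m(t)/t$ does not tend to zero, we recover $m$ from the behaviour of the limit law near the origin. If $m(t)=o(t)$, we use the tail of the limit law instead. This first gives power-law behaviour of $m$ along one sequence of scales, and a continuity argument then spreads it to all scales.

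\subsection{Further discussion of related work}

For finite variance, the limit genealogy is due to Harris, Johnston and Roberts \cite{HJR} and Johnston \cite{J}. The convergence in case (a) is the main theorem of \cite{HJP}; we include a short proof in total variation. The exact formula in Lemma \ref{lem:mix} is a reparametrisation of Johnston's formula for the split times \cite{J}, which extends Lambert's formula for pairs \cite{L03}. The idea of viewing a uniform sample as a mixture of Bernoulli samples appears in \cite{L18}. Later work has moved to other models, including varying environments \cite{BFS}, several types \cite{AHP} and explosive trees \cite{HJP26}.

At $\alpha=1$, the exponential limit for the transformed population size, which is the first coordinate in Theorem \ref{thm:B}, goes back to Nagaev and Wachtel \cite{NW}; see also Pakes \cite{Pakes}. Under Zubkov's condition, Lager\r{a}s and Sagitov \cite{LS} found the limit of the reduced tree of the \emph{whole} population on the scale $T$. They observed that its offspring law is related to the merger sizes of the Bolthausen-Sznitman coalescent. By \eqref{limb}, a sample coalesces on the much shorter scale $m(T)$, so its genealogy is invisible in that limit. The Bolthausen-Sznitman coalescent is also known to arise from Neveu's branching process \cite{BLG} and from supercritical Galton-Watson processes with a fixed number of survivors per generation \cite{Sch}.

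Converse theorems are known for other functionals. Slack \cite{Slack} proved one for the conditioned population size. As noted in \cite{LS}, Zubkov's arguments \cite{Zubkov} identify the possible limits, on the scale $T$, of the time to the common ancestor of the whole population. That time has the explicit distribution function $b\mapsto m(b)/m(T)$, $b\le T$, from which $m$ can be read off. No such inversion is available for a sample. The special scales in Lemma \ref{lem:peak} are a variant of the P\'olya peaks used in the Mercerian theorems of Drasin and Shea \cite[Chapters 2 and 5]{BGT}.

\subsection{Overview}

Section \ref{sec:mix} sets up the mixture representation. Section \ref{sec:lim} proves the limit theorems. Section \ref{sec:conv} proves the converse and completes the proof of Theorem \ref{thm:A}.

\section{A mixture representation of the genealogy}\label{sec:mix}

\subsection{The time scale $m$}

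For $g\ge2$, let $\psi_g(u):=(-1)^g\psi^{(g)}(u)=rf^{(g)}(1-u)$. This function is non-negative and non-increasing. Since $\psi(0)=\psi'(0)=0$ and $\psi'$ is strictly increasing and concave,
\begin{equation}\label{conv}
\psi(u)<u\psi'(u)\le2\psi(u),\qquad u\psi''(u)\le\psi'(u).
\end{equation}
Let $F_t(s):=\E[s^{Z_t}]$. By Kolmogorov's backward equation, $t\mapsto1-F_t(s)$ solves $\dot u=-\psi(u)$. Hence $q'=-\psi(q)$ and, for $a,t\ge0$,
\begin{equation}\label{flow}
F_t(1-q(a))=1-q(a+t),\qquad F_t'(1-q(a))=\frac{\psi(q(a+t))}{\psi(q(a))}.
\end{equation}
Set
\[
D(t):=\psi'(q(t)),\qquad K_g(t):=\psi_g(q(t))\,\psi(q(t))^{g-1}.
\]
Then $D$ decreases to zero and $K_2=-D'$.

\begin{lemma}\label{lem:m}
The function $m$ increases to infinity, and
\begin{equation}\label{m}
0<m'\le1,\qquad D=\frac{1+m'}{m},\qquad -\frac2m\le m''\le\frac{2m'}m .
\end{equation}
For $\alpha\in[1,2]$, \eqref{H} holds if and only if $m'(t)\to\alpha-1$. In that case
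\begin{equation}\label{der}
\lim_{u\downarrow0}\frac{u^g\psi_g(u)}{\psi(u)}=\alpha(\alpha-1)(2-\alpha)_{g-2},\qquad g\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $m\to\infty$ because $\psi(u)/u\to0$. Differentiation gives $m'=q\psi'(q)/\psi(q)-1=mD-1$ and $m''=m'D-q\psi''(q)$. So \eqref{m} follows from \eqref{conv}.

Hypothesis \eqref{H} says that $\psi(ux)/\psi(u)\to x^\alpha$ as $u\downarrow0$, for all $x>0$. These functions of $x$, and all their derivatives, are convex or concave. The convergence may therefore be differentiated repeatedly, which gives $u\psi'(u)/\psi(u)\to\alpha$ and \eqref{der}. Conversely, $u\psi'(u)/\psi(u)\to\alpha$ integrates to \eqref{H}.
\end{proof}

Let $A_T$ be a random variable with
\[
\P(A_T>a)=\frac{q(T+a)}{q(T)}=\exp\Big(-\int_0^a\frac{\ud y}{m(T+y)}\Big).
\]
Its density is $\mu_T(a)=\psi(q(T+a))/q(T)=\P(A_T>a)/m(T+a)$. Write $w=m(T)$. Since $w\le m(T+a)\le w+a$ and $-(\log\mu_T)'(a)=D(T+a)\le2/w$, we have for $a,b\geq 0$
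\begin{equation}\label{A}
\frac{e^{-a/w}}{w+a}\le\mu_T(a)\le\frac1w,\qquad \P(A_T>a)\le\frac w{w+a},\qquad \mu_T(a)\le e^{2b/w}\mu_T(a+b).
\end{equation}
In particular, the laws of $A_T/m(T)$ are tight in $(0,\infty)$.

\begin{lemma}\label{lem:exp}
Let $T_j\to\infty$. Then $m'(T_j)\to0$ if and only if every subsequential limit law of $A_{T_j}/m(T_j)$ is exponential. In that case the density of $A_{T_j}/m(T_j)$ converges in $L^1$ to $e^{-a}$.
\end{lemma}

\begin{proof}
Let $N_j(a):=m(T_j+a\,m(T_j))/m(T_j)$. Then $N_j(0)=1$ and $N_j'(0)=m'(T_j)$, and \eqref{m} gives $-2\le N_j''\le2N_j'\le2$. So every subsequence has a further subsequence along which $N_j$ converges locally in $C^1$. The limit $N$ satisfies $0\le N'(a)\le N'(0)e^{2a}$, and the corresponding limit law has hazard rate $1/N$. Each of the two conditions thus says that every such $N$ is identically $1$. The last claim follows from Scheff\'e's lemma.
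\end{proof}

\subsection{The law of the history}

Give the particles alive at time $T$ independent uniform marks in $[0,1]$. Take as the sample the $k$ particles with the smallest marks, labelled in uniformly random order. Let $X$ be the $k$-th smallest mark, and let $A^*:=V(X)$.

\begin{lemma}\label{lem:mix}
For a merger sequence $\overline\pi$ with sizes $g_1,\dots,g_n$, and $0<b_1<\dots<b_n<T$,
\begin{equation}\label{mix}
\P\big(Z_T\ge k,\ A^*\in\ud a,\ \cT=\overline\pi,\ \sigma_i\in\ud b_i\ \forall i\big)=\frac{q(T)\mu_T(a)\,\ud a}{(k-1)!}\prod_{i=1}^n m(a)^{g_i-1}K_{g_i}(a+b_i)\,\ud b_i .
\end{equation}
Moreover, $\P(Z_T\ge k)\sim q(T)$ as $T\to\infty$, and
\begin{equation}\label{dom}
\P(Z_T\ge k,\ A^*\in\ud a)\le2^{k+1}q(T)\mu_T(a)\,\ud a .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=1-x$. Given the tree, a fixed ordered $k$-tuple of distinct particles is the sample, with $X\in\ud x$, with probability $x^{k-1}s^{Z_T-k}\,\ud x/(k-1)!$. We compute the expected sum of $s^{Z_T-k}$ over tuples with the prescribed history. By the branching property, it factorises over the edges and vertices of their ancestral tree. An edge from backward time $b'$ to backward time $b<b'$ contributes
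\[
\E\big[Z_{b'-b}F_b(s)^{Z_{b'-b}-1}\big]=F_{b'}'(s)/F_b'(s).
\]
A vertex with $g$ children at backward time $b$ contributes
\[
r\,\E\big[L(L-1)\cdots(L-g+1)F_b(s)^{L-g}\big]\,\ud b=rf^{(g)}(F_b(s))\,\ud b .
\]
As $F_0'=1$, the product is $F_T'(s)\prod_i rf^{(g_i)}(F_{b_i}(s))F_{b_i}'(s)^{g_i-1}\ud b_i$. Substituting $x=q(a)$ and using \eqref{flow} gives \eqref{mix}.

Summing over all tuples instead, the left side of \eqref{dom} is $q(T)\mu_T(a)\,\ud a$ times
\[
\frac{x^{k-1}F_T^{(k)}(1-x)}{(k-1)!\,F_T'(1-x)}\le2^{k-1}\frac{F_T'(1-x/2)}{F_T'(1-x)}\le2^{k-1}\frac{\psi(x)}{\psi(x/2)}\le2^{k+1}.
\]
The three inequalities come from the Taylor series of $F_T'$ at $1-x$, from \eqref{flow}, and from \eqref{conv}. Finally,
\[
\P(1\le Z_T<k)\le2^{k}F_T'(1/2)\le2^{k}\psi(q(T))/\psi(1/2)=o(q(T)).\qedhere
\]
\end{proof}

Taking $k=2$ in \eqref{mix} gives, for $0\le b\le b'\le T$,
\begin{equation}\label{pair}
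\P(b<B_T\le b')=\theta_T\,\E\Big[m(A_T)\big(D(A_T+b)-D(A_T+b')\big)\Big],\qquad\theta_T:=\frac{q(T)}{\P(Z_T\ge2)} .
\end{equation}
Here $\theta_T\ge1$ and $\theta_T\to1$. The variable inside the expectation lies in $[0,2]$, and the law of $B_T$ depends continuously on $T$. For large $T$ and all $0\le b\le b'$, \eqref{m} and \eqref{pair} give
\begin{equation}\label{upper}
\P(b<B_T\le b')\le4\,\E\Big[1-\frac{D(A_T+b')}{D(A_T+b)}\Big],\qquad \P(B_T>b)\le4\,\E\Big[\frac{m(A_T)}{m(A_T+b)}\Big].
\end{equation}

\section{Limit genealogies in the regularly varying regime}\label{sec:lim}

\subsection{The case $\alpha\in(1,2]$}

\begin{lemma}\label{lem:stable}
If \eqref{H} holds with $\alpha\in(1,2]$, then $(\cT,\sigma_1/T,\dots,\sigma_n/T)$ converges in total variation to the law with density \eqref{nu}.
\end{lemma}

\begin{proof}
Let $\beta=\alpha-1$. By Lemma \ref{lem:m}, $m(t)\sim\beta t$ and $m(t)^gK_g(t)\to\alpha\beta(2-\alpha)_{g-2}$. Hence, uniformly in $a\in[\eps,1/\eps]$ and $b\in[0,1]$,
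\[
T\mu_T(aT)\to\frac{(1+a)^{-\alpha/\beta}}{\beta},\qquad T\,m(aT)^{g-1}K_g((a+b)T)\to\frac{a^{g-1}\alpha(2-\alpha)_{g-2}}{(a+b)^g}.
\]
By \eqref{dom} and \eqref{A}, the conditional probability that $A^*/T\notin[\eps,1/\eps]$ tends to zero with $\eps$, uniformly in large $T$. The claim now follows from \eqref{mix}.
\end{proof}

\subsection{The case $\alpha=1$}

Here the limit in \eqref{der} is zero, and $(\mathbf H_1)$ gives no pointwise asymptotics for $K_g$. Its integral, however, is universal.

\begin{lemma}\label{lem:K}
Under $(\mathbf H_1)$, for every $g\ge2$,
\[
\int_t^\infty K_g(y)\,\ud y\sim\frac{(g-2)!}{g-1}\,m(t)^{1-g}\qquad\text{as }t\to\infty .
\]
\end{lemma}

\begin{proof}
Let $h(u):=\psi(u)/u$ and $P_g(u):=\int_0^uv^{g-2}\psi_g(v)\,\ud v$. Then $P_2=\psi'\sim h$ as $u\downarrow0$. For $g\ge3$, \eqref{der} gives $u^{g-2}\psi_{g-1}(u)=o(h(u))$, so integration by parts yields
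\[
P_g(u)=(g-2)P_{g-1}(u)-u^{g-2}\psi_{g-1}(u)=(g-2)P_{g-1}(u)+o(h(u)).
\]
Thus $P_g\sim(g-2)!\,h$. Substituting $u=q(y)$,
\[
\int_t^\infty K_g(y)\,\ud y=\int_0^{q(t)}h^{g-2}\,\ud P_g\sim\int_0^{q(t)}\Big(\frac{P_g}{(g-2)!}\Big)^{g-2}\ud P_g\sim\frac{(g-2)!}{g-1}\,h(q(t))^{g-1}.
\]
It remains to note that $h(q(t))=1/m(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:B}]
We first prove the theorem with $A^*$ in place of $\widehat A$. Fix $x>0$ and put $a=x\,m(T)$. Then $a\to\infty$. Also $m(a)/m(a+T)\le m(a)/m(T)\to0$, because $m(t)=o(t)$. Consider the image of the measure
\[
m(a)^{g-1}K_g(a+b)\mathbf 1_{\{0<b<T\}}\,\ud b
\]
under $b\mapsto\log(m(a+b)/m(a))$. By Lemma \ref{lem:K}, for every $s\ge0$ the mass it gives to $(s,\infty)$ tends to $\frac{(g-2)!}{g-1}e^{-(g-1)s}$. So it converges weakly to $(g-2)!\,e^{-(g-1)s}\ud s$.

Products of these measures also converge, and the limit does not charge the boundary of $\{0<s_1<\dots<s_n\}$. By Lemma \ref{lem:exp}, the density of $A_T/m(T)$ converges in $L^1$ to $e^{-x}$. We integrate \eqref{mix} over $x$, using \eqref{dom} for domination, and compare with \eqref{BS}. This proves the claim for $A^*$.

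Next we compare $A^*$ with $\widehat A$. By Lemma \ref{lem:mix}, $Z_T\to\infty$ in conditional probability. Given $Z_T=z$, the mark $X$ has the Beta$(k,z-k+1)$ law. Hence
\[
J:=|\log(XZ_T)|=\Big|\int_{A^*}^{\widehat A}\frac{\ud y}{m(y)}\Big|
\]
is tight, and both $A^*$ and $\widehat A$ tend to infinity in probability. Since $m$ is increasing and $m'\to0$,
\[
\sup_{b\ge0}\Big|\log\frac{m(\widehat A+b)}{m(A^*+b)}\Big|\le J\sup_{y\ge\widehat A\wedge A^*}m'(y)\to0\quad\text{in probability}.
\]
Moreover $|\widehat A-A^*|\le J\,m(\widehat A\vee A^*)$. After division by $m(T)$ this tends to zero in probability, because $m(A^*)/A^*\to0$ and $A^*/m(T)$ is tight. The theorem follows.

If $m$ is slowly varying, then $m(\widehat A+b)/m(m(T)+b)\to1$ in probability, uniformly in $b\ge0$, since $\widehat A/m(T)$ is tight in $(0,\infty)$. This gives the corollary.
\end{proof}

\section{Recovering the offspring law from a pair}\label{sec:conv}

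Until Section \ref{sec:end} we assume condition (i) of Theorem \ref{thm:A}. We write $G$ both for the limit law and for its distribution function, and put $\oG=1-G$. We use the following characterisation of regular variation \cite[Theorem 1.4.1]{BGT}. If $h$ is positive and monotone, and $h(\xi x)/h(x)$ has a finite positive limit as $x\to\infty$ (or as $x\downarrow0$) for every $\xi\in(0,1)$, then the limit exists for all $\xi>0$ and is a power of $\xi$.

\subsection{Polynomial growth and removal of the centring}

\begin{lemma}\label{lem:grow}
There is $R>1$ such that $m(Rt)\ge2m(t)$ for all large $t$. Consequently, for some $C,\gamma>0$,
\begin{equation}\label{grow}
m(s)\le C(s/t)^\gamma m(t),\qquad1\le s\le t .
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. For each $j\ge2$ there is then $t\ge j$ with $m((2j^2)^jt)<2m(t)$. By \eqref{m}, $D((2j^2)^jt)\ge D(t)/4$. The pigeonhole principle gives $u_j\ge j$ such that, with $v_j:=j^2u_j$,
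\[
D(2v_j)\ge4^{-1/j}D(u_j).
\]
Let $T$ range over $I_j:=[u_j,m^{-1}(ju_j)]$, which is non-empty for large $j$. By \eqref{A}, $\P(A_T>v_j)\le1/j$. So \eqref{upper} gives
\begin{equation}\label{gap}
\sup_{T\in I_j}\P(u_j<B_T\le v_j)\le4\big(j^{-1}+1-4^{-1/j}\big)\to0 .
\end{equation}
At the left end of $I_j$ we have $\P(B_T\le u_j)=1$. At the right end we also have $\P(A_T<u_j)\le1/j$, so \eqref{upper} gives $\P(B_T\le u_j)\le4(2/j+1-4^{-1/j})\to0$.

Fix $\theta\in(0,1)$. By continuity, for large $j$ there is $T_j\in I_j$ with $\P(B_{T_j}\le u_j)=\theta$. By \eqref{gap}, $\P(B_{T_j}>v_j)\to1-\theta$. Tightness of $(B_{T_j}-d_{T_j})/c_{T_j}$ now forces $v_j-u_j=O(c_{T_j})$, and hence $u_j/c_{T_j}\to0$. The normalised variable thus gives mass $\theta$ to an interval whose length tends to zero. So $G$ has an atom of mass at least $\theta$. As $\theta$ is arbitrary, $G$ is a point mass, contrary to (i).
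\end{proof}

\begin{lemma}\label{lem:centre}
After a translation of $G$, we may assume that $d_T=0$, that $T\mapsto c_T$ is continuous, and that $c_T\le C_1m(T)$ for some $C_1$ and all large $T$.
\end{lemma}

\begin{proof}
By \eqref{upper}, \eqref{A} and \eqref{grow}, for $R>1$ and large $T$,
\[
\P(B_T>R\,m(T))\le4\,\P\big(A_T>\sqrt R\,m(T)\big)+4CR^{-\gamma/2}\le4R^{-1/2}+4CR^{-\gamma/2}.
\]
So $B_T/m(T)$ is tight. Next, for $0\le b\le R\,m(T)$ and $h>0$,
\begin{equation}\label{shift}
\P(b<B_T\le b+h)\le e^{2R}\,\P(B_T\le h).
\end{equation}
To see this, we may assume $b+h\le T$. In \eqref{pair}, use $\mu_T(a)m(a)\le e^{2R}\mu_T(a+b)m(a+b)$ and take $a+b$ as the variable of integration.

Let $Y_T:=(B_T-d_T)/c_T$ and $z_T:=-d_T/c_T$, and let $x_-\ge-\infty$ be the infimum of the support of $G$. Since $Y_T\ge z_T$, we have $\limsup z_T\le x_-$. Fix $\eps>0$ and a point $x$ in the support of $G$. There are $\delta,R>0$ such that the event $\{|Y_T-x|<\eps,\ B_T\le R\,m(T)\}$ has probability at least $\delta$ for large $T$. By \eqref{shift},
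\[
\P(Y_T\le z_T+2\eps)=\P(B_T\le2\eps c_T)\ge\delta e^{-2R}.
\]
Hence $z_T$ is bounded below and $\liminf z_T\ge x_--2\eps$. It follows that $x_-$ is finite and $z_T\to x_-$. So $B_T/c_T=Y_T-z_T$ converges to a translate of $G$, which we rename $G$.

Since $G\ne\delta_0$ and $B_T/m(T)$ is tight, $c_T=O(m(T))$. Finally, replace $c_T$ by the unique solution $c$ of $\E[e^{-B_T/c}]=\int e^{-x}G(\ud x)$. This solution is continuous in $T$ and asymptotically equivalent to $c_T$.
\end{proof}

\subsection{The case $\limsup m(t)/t>0$}

\begin{lemma}\label{lem:linear}
If $\limsup m(t)/t>0$, then \eqref{H} holds for some $\alpha\in(1,2]$.
\end{lemma}

\begin{proof}
\emph{Step 1: $m(t)$ is of order $t$.} Let $T\to\infty$ along any sequence with $m(T)\ge\delta T$, where $\delta>0$. By Lemma \ref{lem:grow} there is $R>2$ with $m(RT)\ge4m(2T)$ for large $T$. By \eqref{m}, $D(2T)-D(RT)\ge1/(2m(2T))\ge1/(6T)$. For $s\in(0,1)$ we get
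\[
\int_T^{RT}\big(D(a+sT)-D(a+T)\big)\ud a=\int_{(1+s)T}^{2T}D(y)\,\ud y-\int_{(R+s)T}^{(R+1)T}D(y)\,\ud y\ge\frac{1-s}6 .
\]
By \eqref{A}, $\mu_T(a)m(a)\ge e^{-R/\delta}\delta/(\delta+R)$ for $a\in[T,RT]$. So \eqref{pair} shows that $\liminf\P(B_T>sT)>0$ for every $s<1$.

Since $B_T\le T$, the support of every limit law of $B_T/T$ along the sequence has maximum exactly $1$. By convergence of types, the supremum $x_+$ of the support of $G$ is finite, and $c_T/T\to1/x_+$ along the sequence. Lemma \ref{lem:centre} then gives $\liminf m(T)/T\ge\delta_0:=1/(C_1x_+)$ along the sequence, and $\delta_0$ does not depend on $\delta$.

The limit points of $m(t)/t$ form an interval. We have shown that it avoids $(0,\delta_0)$, and by assumption it contains a positive number. So it is contained in $[\delta_0,1]$. In particular $c_T\sim T/x_+$, and after rescaling $G$ we may assume that $B_T/T\Rightarrow G$.

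\emph{Step 2: identification of $m$.} Let $T_j\to\infty$. By \eqref{m}, along a subsequence $m(tT_j)/T_j$ converges locally in $C^1(0,\infty)$ to a function $M$ with $\delta_0t\le M(t)\le t$. Then $T_jD(tT_j)\to\Delta(t):=(1+M'(t))/M(t)$. This function is continuous and non-increasing, with $1/t\le\Delta(t)\le2/(\delta_0t)$. For $t>0$, the density of $A_{tT_j}/T_j$ converges pointwise, hence in $L^1$, to the probability density
\[
\phi_t(a):=\frac1{M(t+a)}\exp\Big(-\int_t^{t+a}\frac{\ud y}{M(y)}\Big).
\]
Passing to the limit in \eqref{pair} at time $tT_j$ gives
\begin{equation}\label{Geq}
G(b/t)=\int_0^\infty\phi_t(a)M(a)\big(\Delta(a)-\Delta(a+b)\big)\ud a,\qquad0<b<t .
\end{equation}
This holds first at continuity points, and then everywhere because the right side is continuous in $b$.

Let $I(b):=\int_0^1M(a)(\Delta(a)-\Delta(a+b))\,\ud a$. For $b<1$,
\[
I(b)\ge\delta_0\int_0^1a\big(\Delta(a)-\Delta(a+b)\big)\ud a\ge\delta_0b\Big(\int_b^1\Delta(a)\,\ud a-\Delta(1)\Big)\ge\delta_0b\big(\log(1/b)-\Delta(1)\big).
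\]
Now $\phi_t(a)M(a)\le1$, and $M\le1$ on $(0,1]$. So for any $\eta\in(0,1)$, the range $a\ge\eta$ contributes at most $\int_\eta^{\eta+b}\Delta\le b\Delta(\eta)=o(I(b))$ both to \eqref{Geq} and to $I(b)$. As $\phi_t$ is continuous with $\phi_t(0)=1/M(t)$, we conclude that
\begin{equation}\label{small}
G(b/t)\sim I(b)/M(t)\qquad\text{as }b\downarrow0 .
\end{equation}

Hence $G(b)/G(b/t)\to M(t)/M(1)$ for every $t>0$, and $M(t)/M(1)$ is a power of $t$. The bounds on $M$ force $M(t)=\beta t$ with $\beta\in[\delta_0,1]$. Then $I(b)=(1+\beta)\int_0^1b\,(a+b)^{-1}\ud a$, and \eqref{small} becomes
\[
G(b)\sim(1+1/\beta)\,b\log(1/b).
\]
So $\beta$ is determined by $G$ and does not depend on the subsequence. The convergence being in $C^1$, we obtain $m'(t)\to\beta$. Lemma \ref{lem:m} gives \eqref{H} with $\alpha=1+\beta$.
\end{proof}

\subsection{The case $m(t)=o(t)$}

In this subsection we assume $m(t)=o(t)$. We do not yet know that $m'\to0$. It is convenient to use $w=m(T)$ as the parameter, writing $A(w)$, $B(w)$ and $c(w)$ for $A_T$, $B_T$ and $c_T$.

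For each $R>0$, as $w\to\infty$,
\begin{equation}\label{approx}
\P(B(w)>b)=\E\Big[\frac{m(A(w))}{m(A(w)+b)}\Big]+o(1)\qquad\text{uniformly in }0\le b\le Rw .
\end{equation}
Indeed, $Rw\le T$ for large $w$. By \eqref{pair} and \eqref{m}, the error is at most
\[
\E[m'(A_T+b)]+\E[m(A_T)D(A_T+T)]+o(1).
\]
For any $R'>0$, \eqref{A} shows that the event $\{A_T>R'w\}$ contributes at most $3/R'$ to these two expectations. Its complement contributes at most $m((R+R')w)/w+2m(R'w)/w$, which tends to zero.

Call a sequence $w_j\to\infty$ \emph{tame} if there are positive constants $p$, $C_0$ and $C_\eta$ (for $0<\eta<1/2$) with the following property. For every $\eta$ and every $\eps_1>0$, for all large $j$,
\begin{equation}\label{tame}
m(\eps w_j)\ge C_0\,\eps^p\,m(w_j)\quad\text{and}\quad\P\big(A(\eps w_j)>\eta w_j\big)\le C_\eta\,\eps^{p+1}\qquad\text{for all }\eps\in[\eps_1,1/4].
\end{equation}
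This condition concerns only scales below $w_j$. The next lemma shows that it also controls the scales above.

\begin{lemma}\label{lem:tame}
If a tame sequence exists, then $\oG$ is regularly varying at infinity with some index $-\rho<0$. Moreover, every tame sequence satisfies
\begin{equation}\label{power}
m(tw_j)/m(w_j)\to t^\rho\qquad\text{locally uniformly in }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(w_j)$ be tame. By Helly's theorem we may pass to a subsequence along which $m(tw_j)/m(w_j)\to M(t)\in(0,\infty]$ for all $t>0$. The function $M$ is non-decreasing and $M(1)=1$.

Fix $\eta\in(0,1/2)$ and $\eps_0\in(0,\eta/2)$. For $\eps\le\eps_0$ put
\[
Q_j(\eps):=\E\big[m(A(\eps w_j));\ A(\eps w_j)\le\eta w_j\big]/m(w_j).
\]
By \eqref{A}, $\P(w\le A(w)\le2w)\ge e^{-2}/3$. So \eqref{tame} gives $C_2\eps^p\le Q_j(\eps)\le1$ with $C_2=C_0e^{-2}/3$. Split the expectation in \eqref{approx} according to whether $A(\eps w_j)\le\eta w_j$. With $C'_\eta=C_\eta/C_2$, we obtain for each $t>0$
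\begin{equation}\label{sand}
\frac{Q_j(\eps)\,m(w_j)}{m((t+\eta)w_j)}-o(1)\le\P\big(B(\eps w_j)>tw_j\big)\le Q_j(\eps)\Big(\frac{m(w_j)}{m(tw_j)}+C'_\eta\eps_0\Big)+o(1),
\end{equation}
uniformly for $\eps$ in compact subsets of $(0,\eps_0]$.

Taking $t=1/2$ shows that $\liminf\P(B(\eps_0w_j)>w_j/2)>0$. Since $B(w)/c(w)$ is tight, there is $\Lambda_0>0$ with $c(\eps_0w_j)\ge\Lambda_0w_j$ for large $j$. Let $0<\Lambda<\Lambda_0$. Since $c$ is continuous and $c(w)\le C_1w$, there are $\eps_j\in[\Lambda/C_1,\eps_0]$ with $c(\eps_jw_j)=\Lambda w_j$. Along a further subsequence $Q_j(\eps_j)\to Q>0$, and $Q$ does not depend on $t$. Let $j\to\infty$ in \eqref{sand}, moving $t$ by less than $\eta$ to avoid the atoms of $G$. This gives
\[
\frac Q{M(t+2\eta)}\le\oG(t/\Lambda)\le Q\Big(\frac1{M(t-\eta)}+C_\eta'\eps_0\Big),\qquad t>\eta .
\]

Let $t<1$ and $t'>0$ be continuity points of $1/M$. We take the ratio of these bounds at $t'$ and at $t$, so that $Q$ cancels. Letting $\Lambda\downarrow0$, then $\eps_0\downarrow0$, and then $\eta\downarrow0$, we find
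\begin{equation}\label{ratio}
\lim_{\Lambda\downarrow0}\frac{\oG(t'/\Lambda)}{\oG(t/\Lambda)}=\frac{M(t)}{M(t')} .
\end{equation}
Every $\xi\in(0,1)$ can be written as $t'/t$ with such $t'<t<1$, and then the limit is finite and positive. So $\oG$ is regularly varying, with index $-\rho$ say. Now \eqref{ratio}, monotonicity and $M(1)=1$ give $M(t)=t^\rho$ for all $t>0$. Lemma \ref{lem:grow} gives $\rho>0$. As $\rho$ depends only on $G$, the convergence holds along the whole sequence. It is locally uniform because $m$ is monotone.
\end{proof}

\begin{lemma}\label{lem:peak}
There are a tame sequence $(w_j)$ and points $w_j'\in[w_j/4,w_j]$ with $m'(m^{-1}(w_j'))\to0$.
\end{lemma}

\begin{proof}
The function $t\mapsto m(t)\,m(m(t))/t^2$ is positive and continuous, and it tends to zero. So there are $T_j\to\infty$ such that its minimum over $[1,T_j]$ is attained at $T_j$. Put $w_j:=m(T_j)$. Both factors of the numerator are increasing, so
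\begin{equation}\label{peak}
m(\xi T_j)\ge\xi^2w_j\quad\text{and}\quad m(m(\xi T_j))\ge\xi^2m(w_j)\qquad\text{for }1/T_j\le\xi\le1 .
\end{equation}
Let $\eps\in[\eps_1,1/4]$, and define $T=\xi T_j$ by $m(T)=\eps w_j$. For large $j$, \eqref{peak} and \eqref{grow} give $\xi^2\le\eps\le C\xi^\gamma$. Thus $m(\eps w_j)\ge(\eps/C)^{2/\gamma}m(w_j)$, which is the first part of \eqref{tame} with $p=2/\gamma$.

For large $j$ we have $\eta w_j\le T$, because $w_j/T\le m(T)/(\eps_1T)\to0$. Since $2\xi\le1$, \eqref{grow} gives
\[
m(T+\eta w_j)\le m(2\xi T_j)\le2^\gamma C\eps^{\gamma/2}w_j .
\]
Therefore $\P(A_T>\eta w_j)\le\exp\big(-\eta\,\eps^{-\gamma/2}/(2^\gamma C)\big)$, which implies the second part of \eqref{tame}.

Finally, the mean value theorem gives $T_j'\in[T_j/2,T_j]$ with $m'(T_j')\le2w_j/T_j\to0$. By \eqref{peak}, $w_j':=m(T_j')$ lies in $[w_j/4,w_j]$.
\end{proof}

From now on, $\rho$ is the index provided by Lemmas \ref{lem:tame} and \ref{lem:peak}.

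\begin{lemma}\label{lem:mellin}
If a sequence $v_j\to\infty$ satisfies \eqref{power} in place of $w_j$, then $m'(m^{-1}(v_j))\to0$.
\end{lemma}

\begin{proof}
Suppose that $A(v_j)/v_j\Rightarrow A$ along a subsequence; by \eqref{A}, $A$ takes values in $(0,\infty)$. Let $Y$ be independent of $A$ and $\ee$, with $\P(Y>y)=(1+y)^{-\rho}$. By \eqref{approx},
\[
\P(B(v_j)>xv_j)\to\E\Big[\Big(\frac A{A+x}\Big)^\rho\Big]=\P(AY>x).
\]
By convergence of types, $G$ is the law of a constant multiple of $AY$.

The sequence $(w_j')$ of Lemma \ref{lem:peak} satisfies \eqref{power}, and for it $A$ is exponential by Lemma \ref{lem:exp}. So for any sequence as in the statement, $AY$ has the law of $\lambda\ee Y$ for some $\lambda>0$. The characteristic function of $\log Y$ is
\[
s\mapsto\Gamma(1+is)\,\Gamma(\rho-is)/\Gamma(\rho),
\]
which has no zeros. Cancelling it shows that $A$ has the law of $\lambda\ee$. Every subsequential limit is thus exponential, and Lemma \ref{lem:exp} completes the proof.
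\end{proof}

\begin{lemma}\label{lem:sub}
If $m(t)=o(t)$, then case {\rm(b)} of Theorem \ref{thm:A} holds.
\end{lemma}

\begin{proof}
Put $\delta:=1/(\rho+2)$ and consider the open set
\[
U:=\big\{w>m(0):\ m(2w)<2^{\rho+1}m(w)\ \text{ and }\ m'(m^{-1}(w))<\delta\big\}.
\]
We claim that a sequence $v_j\to\infty$ is tame provided that
\begin{equation}\label{past}
\text{for every }R>1,\qquad[v_j/R,v_j)\subset U\quad\text{for all large }j .
\end{equation}
Let $\eps\in[\eps_1,1/4]$ and let $j$ be large. Iterating the first inequality in the definition of $U$ gives $m(\eps v_j)\ge(\eps/2)^{\rho+1}m(v_j)$. Let $T=m^{-1}(\eps v_j)$. The second inequality gives $m(T+a)\le\eps v_j+\delta a$ for $0\le a\le\eta v_j$, since this bound stays below $v_j$. Hence
\[
\P(A_T>\eta v_j)\le(1+\delta\eta/\eps)^{-1/\delta}\le(\delta\eta)^{-\rho-2}\eps^{\rho+2}.
\]
This proves the claim, with $p=\rho+1$.

Let $(w_j)$ be the tame sequence of Lemma \ref{lem:peak}, and fix $R>1$. Any sequence of points taken from the intervals $[w_j/R,w_j]$ satisfies \eqref{power}. By Lemma \ref{lem:mellin}, it eventually lies in $U$. So $[w_j/R,w_j]\subset U$ for large $j$.

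Suppose that the complement of $U$ contains arbitrarily large points, and let $v_j$ be its first point in $[w_j,\infty)$. Then \eqref{past} holds, so $(v_j)$ is tame. Lemmas \ref{lem:tame} and \ref{lem:mellin} give $m(2v_j)/m(v_j)\to2^\rho$ and $m'(m^{-1}(v_j))\to0$. Hence $v_j\in U$ for large $j$, a contradiction.

Thus $U$ contains a half-line, and every sequence tending to infinity is tame. By Lemma \ref{lem:tame}, $m$ is regularly varying with index $\rho>0$, and $\rho\le1$ because $m(t)=o(t)$. By Lemma \ref{lem:mellin}, $m'\to0$, which is $(\mathbf H_1)$ by Lemma \ref{lem:m}.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:A}]
Lemmas \ref{lem:linear} and \ref{lem:sub} show that (i) implies (ii).

Assume (ii). The stated asymptotics of $m$ follow from Lemma \ref{lem:m}. In case (a), the convergence of the history is Lemma \ref{lem:stable}. In case (b), the definition of $S$ gives
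\[
\widehat A+\sigma_i=m^{-1}\big(e^{S(\sigma_i)}m(\widehat A)\big).
\]
The function $m^{-1}$ is regularly varying with index $1/\rho$ \cite[Theorem 1.5.12]{BGT}, and $\widehat A\to\infty$ in probability. So $\sigma_i/\widehat A-(e^{S(\sigma_i)/\rho}-1)\to0$ in probability, and \eqref{limb} follows from Theorem \ref{thm:B}.

Taking $k=2$, we see in both cases that $B_T/m(T)$ has a non-constant limit. This proves (i). By convergence of types, any normalisation as in (i) has $c_T/m(T)$ converging in $(0,\infty)$. Finally, $c_T=T$ is such a normalisation in case (a), but not in case (b), where $m(T)=o(T)$. This proves Corollary \ref{cor:A}.
\end{proof}

\end{document}
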